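\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Ep}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\mathrm{e}}

\title{A Counting Proof of Minimax Prediction\\ for Sparse Count Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Yano, Kaneko and Komaki on
the minimax Kullback--Leibler risk of prediction in sparse Poisson sequence
models. The lower and upper bounds are both obtained by counting the
coordinates that are zero in the current observation and positive in the
future one. The bounds hold in every dimension and differ by a constant
multiple of the sparsity level. A few more lines prove the companion theorem
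on adaptation to unknown sparsity.
\end{abstract}

\noindent\textit{Keywords:} Adaptation; Kullback--Leibler risk; Poisson model;
Predictive density; Sparsity.

\section{Introduction}

A predictive density turns current data into a probability distribution for
data not yet seen. With sparse counts, the main difficulty in building one lies
in the observed zeros. Most of them come from coordinates of zero intensity,
but a few hide a positive intensity and may produce a count in the future.
Yano, Kaneko and Komaki \cite{YKK} found the sharp asymptotic minimax risk of
this problem and showed that spike-and-slab priors with improper slabs attain
it.

Our purpose is to prove their result by elementary means. Call a coordinate
\emph{new} if its current count is zero and its future count is positive.
Suppose that $s$ of the $n$ intensities are positive. We show that each new
coordinate costs $\log(n/s)$, and that all other costs add up to $O(s)$. The
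sharp constant is therefore the largest possible probability that a coordinate
is new.

\subsection{Problem setting and contributions}

Fix a known $r>0$. For $\theta\in[0,\infty)^n$, the variables
\[
X_i\sim\mathrm{Po}(r\theta_i),\qquad Y_i\sim\mathrm{Po}(\theta_i)
\qquad(i=1,\ldots,n)
\]
are mutually independent. We observe $X=(X_i)$ and predict $Y=(Y_i)$, whose
probability mass function is written $q(y\mid\theta)$. A predictive density
$\hat q(y\mid x)$ has risk
\[
R(\theta,\hat q):=\Ep_\theta\log\frac{q(Y\mid\theta)}{\hat q(Y\mid X)}.
\]
With $\|\cdot\|_0$ the number of nonzero coordinates, put
\[
\Theta[s]:=\{\theta\in[0,\infty)^n:\|\theta\|_0\le s\},\qquad
\cR(\Theta[s]):=\inf_{\hat q}\sup_{\theta\in\Theta[s]}R(\theta,\hat q).
\]

We contribute new proofs of the two main theorems of \cite{YKK}, each in a
non-asymptotic form:
\begin{itemize}
\item[(i)] Theorem \ref{thm:main} determines $\cR(\Theta[s])$ up to $O(s)$ and
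shows that the predictive densities of \cite{YKK} attain it to the same
accuracy;
\item[(ii)] Theorem \ref{thm:adapt} shows that their plug-in versions, which do
not use $s$, do so too.
\end{itemize}
The tools are the Bayes formula, the nonnegativity of the Kullback--Leibler
divergence, and the inequality $\log(1+u)\le u$.

\subsection{Literature review}

Sharp minimax prediction under sparsity was first worked out for Gaussian
sequences by Mukherjee and Johnstone \cite{MJ}. The Poisson theory is due to
\cite{YKK}, and we know of no other proof of its main theorems. The priors, the
closed form of their predictive densities, the estimator of $s$, and the spike
height in our lower bound all come from that paper. Its proofs write the
predictive risk as an integral of estimation risks; see \cite{AW} for identities
of this kind in information theory. Bounding a minimax risk by the Bayes risk
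of a prior with random support is standard, and the optimality of Bayes
predictive densities goes back to \cite{Aitchison}.

Our two lemmas also have relatives. For the Jeffreys prior ($\kappa=1/2$
below), Li \cite{Li} proves Lemma \ref{lem:slab} with the sharper bound
$0.52\log(1+1/r)$, using an integral representation and a computer-assisted
estimate. We need only a crude bound, but we need it for every $\kappa>0$.
Lemma \ref{lem:GT} uses the Good--Turing idea of comparing unseen species with
species seen once \cite{Good,GT}. For multinomial data, Mourtada
\cite{Mourtada} obtains Kullback--Leibler risk bounds for a similar
data-dependent smoothing rule that adapts to sparsity. No result from these
papers is assumed in our proofs.

\subsection{Organization and notation}

Section \ref{sec:results} states the theorems and compares the proofs with
those of \cite{YKK}. Section \ref{sec:proofs} derives the theorems from two
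lemmas, which are proved in Section \ref{sec:aux}. Section \ref{sec:end}
concludes.

We write $u_n\sim v_n$ when $u_n/v_n\to1$. For a scalar $\lambda$, the symbol
$q(\cdot\mid\lambda)$ stands for the mass function of $\mathrm{Po}(\lambda)$.
Empty products equal $1$. Statements in \cite{YKK} are quoted from the arXiv
version.

\section{Predictive density for sparse Poisson models}
\label{sec:results}

\subsection{Main results}

For $h,\kappa>0$, let $q_{\Pi[h,\kappa]}(y\mid x)$ be the posterior mean of
$q(y\mid\theta)$ given $X=x$ under the improper prior
\[
\Pi[h,\kappa](d\theta):=\prod_{i=1}^n
\bigl\{\delta_0(d\theta_i)+h\,\theta_i^{\kappa-1}1_{\{\theta_i>0\}}\,d\theta_i\bigr\}.
\]
The following constants depend only on $r$ and $\kappa$:
\[
\cC:=\Bigl(\frac r{r+1}\Bigr)^{r}\frac1{r+1},\qquad
a:=\frac{\Gamma(\kappa)}{r^\kappa},\qquad
B:=a+\frac{\kappa+\kappa^{-1}}{r}.
\]
The first theorem contains Theorem 2.1 of \cite{YKK}.

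\begin{theorem}\label{thm:main}
Let $r,\kappa>0$. For every $n$ and every real $s\in[1,n)$,
\[
\cC\lfloor s\rfloor\log\frac ns
\le\cR(\Theta[s])
\le\sup_{\theta\in\Theta[s]}R(\theta,q_{\Pi[s/n,\kappa]})
\le\cC\lfloor s\rfloor\log\frac ns+\Bigl(B+\frac1a\Bigr)s.
\]
In particular, if $s_n\ge1$ and $\eta_n:=s_n/n\to0$, then
\[
\sup_{\theta\in\Theta[s_n]}R(\theta,q_{\Pi[\eta_n,\kappa]})
\sim\cR(\Theta[s_n])\sim\cC\lfloor s_n\rfloor\log(\eta_n^{-1}).
\]
\end{theorem}

The second theorem contains Theorem 2.2 of \cite{YKK}. Put
$\hat s:=\max\{1,\|X\|_0\}$, and define $q_{\Pi[\hat s/n,\kappa]}$ by
substituting $\hat s/n$ for $h$ in $q_{\Pi[h,\kappa]}$.

\begin{theorem}\label{thm:adapt}
Let $r,\kappa>0$. For every $n$ and every real $s\in[1,n)$,
\[
\sup_{\theta\in\Theta[s]}R(\theta,q_{\Pi[\hat s/n,\kappa]})
\le\cC\lfloor s\rfloor\log\frac ns+\Bigl(B+\frac2{ar}\Bigr)s.
\]
In particular, if $s_n\ge1$ and $s_n/n\to0$, then
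$\sup_{\theta\in\Theta[s_n]}R(\theta,q_{\Pi[\hat s/n,\kappa]})\sim\cR(\Theta[s_n])$.
\end{theorem}

In both theorems the asymptotic statement follows at once from the displayed
bounds, because $s_n\le2\lfloor s_n\rfloor$ and $\log(n/s_n)\to\infty$. The
sequence $s_n$ may be bounded or unbounded.

\subsection{Discussions}

\textit{The integer part}:
The formula in \cite{YKK} has $s_n$ in place of $\lfloor s_n\rfloor$, and the
proof there treats $s_n$ as an integer. The two formulas agree whenever
$\lfloor s_n\rfloor\sim s_n$, in particular for all integer sequences and all
sequences tending to infinity. In the other cases the integer part is
necessary, since $\Theta[s]=\Theta[\lfloor s\rfloor]$. For $s<1$ the parameter
space is $\{0\}$ and the minimax risk is zero.

\medskip\noindent
\textit{Comparison of the proofs}:
In \cite{YKK}, both bounds pass through the integral representation of the risk,
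which is derived by differentiating in the observation time and applying
Hudson's lemma. The lower bound then computes the estimation risk of a block
prior. The upper bound splits the estimation risk into three ranges of counts
and uses a Poisson tail inequality for large intensities. Here each bound is the
expectation of a pointwise inequality for the likelihood ratio, namely
\eqref{eq:lower} or \eqref{eq:upper}. No estimation problem is introduced, and
one comparison with a binomial distribution handles all intensities.

\medskip\noindent
\textit{Adaptation}:
The original argument aims to show that $\hat s$ is close to $s$ on a
logarithmic scale. This can fail. At $\theta=(1,0,\ldots,0)$ we have
$\hat s=1$, so $\Ep_\theta\log(s/\hat s)=\log s$, whereas Lemma 5.4(c) of
\cite{YKK} asserts a bound of order $\sqrt{\log s}$. Our proof needs no such
closeness, and so also repairs this step. It uses only that $\hat s$ is, on
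average, not much smaller than the number of new coordinates.

\section{Proofs of main theorems}
\label{sec:proofs}

\subsection{Supporting lemmas}

Denote the number of new coordinates by
\[
N:=\#\{i:X_i=0<Y_i\}.
\]
Coordinate $i$ is new with probability $u^r(1-u)$, where $u=\e^{-\theta_i}$.
This probability vanishes at $\theta_i=0$ and takes its maximum $\cC$ at
$u=r/(r+1)$, that is, at $\theta_i=\nu:=\log(1+1/r)$. Hence
\begin{equation}\label{eq:N}
\Ep_\theta N\le\cC\|\theta\|_0,
\quad\text{with equality if }\theta\in\{0,\nu\}^n.
\end{equation}

In one coordinate, the slab $\lambda^{\kappa-1}d\lambda$ and a count $x$ give a
Gamma posterior with shape $x+\kappa$ and rate $r$. The resulting predictive
density is negative binomial:
\[
g(y\mid x):=\frac{\Gamma(x+y+\kappa)}{\Gamma(x+\kappa)\,y!}\,
\frac{r^{x+\kappa}}{(r+1)^{x+y+\kappa}}.
\]
The first lemma says that $g$ has bounded risk. The second is needed only for
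Theorem \ref{thm:adapt}.

\begin{lemma}\label{lem:slab}
If $\theta_i>0$, then
$\displaystyle\Ep_\theta\log\frac{q(Y_i\mid\theta_i)}{g(Y_i\mid X_i)}
\le\frac{\kappa+\kappa^{-1}}r$.
\end{lemma}

\begin{lemma}\label{lem:GT}
For every $\theta\in[0,\infty)^n$, we have $\Ep_\theta[N/\hat s]\le2/r$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection*{Step 1: Lower bound}

Put $k:=\lfloor s\rfloor$ and $K:=\|X\|_0$. Let $\pi$ be the uniform prior on
the vectors in $\{0,\nu\}^n$ with exactly $k$ nonzero coordinates, and let
$q_\pi$ be its Bayes predictive density. Such a vector has likelihood zero
unless its support contains every coordinate with a positive count, and all
vectors that meet this requirement have the same likelihood. So the posterior
given $X$ is uniform on $\binom{n-K}{k-K}$ vectors, and the posterior given
$(X,Y)$ is uniform on $\binom{n-K-N}{k-K-N}$ vectors. By the Bayes formula,
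almost surely under the joint law of $(\theta,X,Y)$,
\begin{equation}\label{eq:lower}
\frac{q(Y\mid\theta)}{q_\pi(Y\mid X)}
=\frac{\pi(\theta\mid X,Y)}{\pi(\theta\mid X)}
=\frac{\binom{n-K}{k-K}}{\binom{n-K-N}{k-K-N}}
=\prod_{j=K}^{K+N-1}\frac{n-j}{k-j}
\ge\Bigl(\frac ns\Bigr)^{N}.
\end{equation}
The Bayes risk of any $\hat q$ exceeds that of $q_\pi$ by
$\Ep\log\{q_\pi(Y\mid X)/\hat q(Y\mid X)\}$. This is an average of
Kullback--Leibler divergences and is thus nonnegative. Now \eqref{eq:lower} and
\eqref{eq:N} give
\[
\cR(\Theta[s])\ge\Ep\log\frac{q(Y\mid\theta)}{q_\pi(Y\mid X)}
\ge\Ep[N]\log\frac ns=\cC k\log\frac ns.
\]

\subsubsection*{Step 2: Upper bound}

Under $\Pi[h,\kappa]$ the coordinates are independent a posteriori. A positive
count rules out the spike. A zero count gives the spike and the slab weights
proportional to $1$ and
$h\int_0^\infty\e^{-r\lambda}\lambda^{\kappa-1}d\lambda=ah$. Therefore
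$q_{\Pi[h,\kappa]}(Y\mid X)=\prod_i q_h(Y_i\mid X_i)$, where
\[
q_h(y\mid0)=\frac{1_{\{y=0\}}+ah\,g(y\mid0)}{1+ah},\qquad
q_h(y\mid x)=g(y\mid x)\quad(x\ge1).
\]
As $g\le1$, these formulas show that
\[
q_h(0\mid0)\ge\frac1{1+ah}
\qquad\text{and}\qquad
q_h(y\mid x)\ge\frac{(ah)^{1_{\{x=0<y\}}}}{1+ah}\,g(y\mid x)
\quad\text{for all }x,y.
\]
Fix $\theta\in\Theta[s]$. Apply the first inequality where $\theta_i=0$, in which
case $X_i=Y_i=0$, and the second where $\theta_i>0$. Since $\log(1+ah)\le ah$, we
get
\begin{equation}\label{eq:upper}
\log\frac{q(Y\mid\theta)}{q_{\Pi[h,\kappa]}(Y\mid X)}
\le N\log\frac1{ah}+nah
+\sum_{i:\theta_i>0}\log\frac{q(Y_i\mid\theta_i)}{g(Y_i\mid X_i)}.
\end{equation}
This holds pointwise for all $h>0$, so $h$ may depend on $X$. Take $h=T/n$, where
$T=T(X)$ satisfies $1\le T\le s$ almost surely. Then $nah\le as$ and
\[
\log\frac1{ah}=\log\frac ns+\log\frac s{aT}\le\log\frac ns+\frac s{aT}.
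\]
Taking expectations in \eqref{eq:upper} and using \eqref{eq:N} and Lemma
\ref{lem:slab}, we arrive at
\begin{equation}\label{eq:master}
R(\theta,q_{\Pi[T/n,\kappa]})
\le\cC\lfloor s\rfloor\log\frac ns
+\Bigl(B+\frac1a\,\Ep_\theta\frac NT\Bigr)s.
\end{equation}
Since $N\le s$ almost surely, the choice $T=s$ proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:adapt}}

For $\theta\in\Theta[s]$ we have $\|X\|_0\le s$, and hence $1\le\hat s\le s$,
almost surely. Take $T=\hat s$ in \eqref{eq:master} and apply Lemma
\ref{lem:GT}.\qed

\section{Proofs of auxiliary lemmas}
\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:slab}]
Given $X_i+Y_i=z$, the count $Y_i$ has the binomial mass function
$b(y\mid z):=\binom zy r^{z-y}/(r+1)^z$. Conditioning on $X_i+Y_i$ and using the
nonnegativity of the Kullback--Leibler divergence, we obtain
\begin{equation}\label{eq:binomial}
\Ep_\theta\log\frac{q(Y_i\mid\theta_i)}{b(Y_i\mid X_i+Y_i)}\le0.
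\end{equation}
It remains to compare $b$ with $g$. From their definitions,
\[
\frac{b(y\mid x+y)}{g(y\mid x)}
=\Bigl(1+\frac1r\Bigr)^{\kappa}\prod_{j=x}^{x+y-1}\frac{j+1}{j+\kappa}.
\]
Each of the $y$ factors in the product is at most $1+1/\{\kappa(x+1)\}$. This is
clear for $\kappa\ge1$, and for $\kappa<1$ it follows from
$j+\kappa\ge\kappa(x+1)$. Hence
\[
\Ep_\theta\log\frac{b(Y_i\mid X_i+Y_i)}{g(Y_i\mid X_i)}
\le\frac\kappa r+\frac1\kappa\,\Ep_\theta\frac{Y_i}{X_i+1}
=\frac\kappa r+\frac1{\kappa r}\sum_{x\ge0}
\e^{-r\theta_i}\frac{(r\theta_i)^{x+1}}{(x+1)!}
\le\frac{\kappa+\kappa^{-1}}r.
\]
Adding \eqref{eq:binomial} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:GT}]
The count $K_i:=\#\{j\ne i:X_j\ge1\}$ is independent of $(X_i,Y_i)$. We always
have $\hat s\ge(K_i+1)/2$, and $\hat s=K_i+1$ when $X_i=1$. Moreover,
\[
\Pr_\theta(X_i=0<Y_i)\le\theta_i\e^{-r\theta_i}=\Pr_\theta(X_i=1)/r.
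\]
It follows that
\[
\Ep_\theta\frac{1_{\{X_i=0<Y_i\}}}{\hat s}
\le\frac2r\,\Pr_\theta(X_i=1)\,\Ep_\theta\frac1{K_i+1}
=\frac2r\,\Ep_\theta\frac{1_{\{X_i=1\}}}{\hat s}.
\]
Sum over $i$ and use $\#\{i:X_i=1\}\le\hat s$.
\end{proof}

\section{Discussion and conclusions}
\label{sec:end}

Inequalities \eqref{eq:lower} and \eqref{eq:upper} account for each factor of the
minimax risk $\cC s\log(n/s)$. There are $s$ coordinates that can be new, each
is new with probability at most $\cC$, and locating one among the observed zeros
costs $\log(n/s)$. The slab exponent $\kappa$ and the estimation of $s$ affect
only the $O(s)$ remainder. We have not optimized the constants in that
remainder, and we have not treated the extensions in \cite{YKK} to other slabs,
quasi-sparsity and missing observations.

\begin{thebibliography}{9}

\bibitem{Aitchison}
J.~Aitchison.
Goodness of prediction fit.
\emph{Biometrika} 62 (1975), 547--554.

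\bibitem{AW}
R.~Atar and T.~Weissman.
Mutual information, relative entropy, and estimation in the Poisson channel.
\emph{IEEE Trans. Inform. Theory} 58 (2012), 1302--1318. arXiv:1101.0302.

\bibitem{Good}
I.~J.~Good.
The population frequencies of species and the estimation of population
parameters.
\emph{Biometrika} 40 (1953), 237--264.

\bibitem{GT}
I.~J.~Good and G.~H.~Toulmin.
The number of new species, and the increase in population coverage, when a
sample is increased.
\emph{Biometrika} 43 (1956), 45--63.

\bibitem{Li}
X.~Li.
Nearly minimax empirical Bayesian prediction of independent Poisson observables.
arXiv:2310.02004 (2023).

\bibitem{Mourtada}
J.~Mourtada.
Estimation of discrete distributions in relative entropy, and the deviations of
the missing mass.
arXiv:2504.21787 (2025).

\bibitem{MJ}
G.~Mukherjee and I.~M.~Johnstone.
Exact minimax estimation of the predictive density in sparse Gaussian models.
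\emph{Ann. Statist.} 43 (2015), 937--961.

\bibitem{YKK}
K.~Yano, R.~Kaneko and F.~Komaki.
Minimax predictive density for sparse count data.
\emph{Bernoulli} 27 (2021), 1212--1238. arXiv:1812.06037.

\end{thebibliography}

\end{document}
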